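\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\m}{\underline{m}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\allowdisplaybreaks
\title{A sharp deadline threshold for adaptive streaming codes in a three node relay network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source streams messages to a destination through a relay. The two links erase at most $N_1$ and $N_2$ packets, each message is due within $T$ slots, and the relay may adapt to the erasures it sees. We prove that the capacity equals the cut-set bound
\[
\min\left\{\frac{T+1-N_1-N_2}{T+1-N_2},\ \frac{T+1-N_2}{T+1}\right\}
\]
whenever $T>2N_1+N_2$, and for every feasible $T$ if $N_2\le 2N_1-2$. This removes the entire rate penalty in the scheme of Facenda et al. We also prove that the second term cannot be approached when $T<2N_1+N_2$. When the second link is the bottleneck, the cut-set bound is tight if and only if $T\ge 2N_1+N_2$. For shorter deadlines we give new lower and upper bounds, which do not meet in general. A variant of the scheme improves on the rate of Facenda et al.\ under sliding-window erasures as well.
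\end{abstract}
\begin{IEEEkeywords}
Streaming, Low-Latency, Adaptive Relay, Forward Error Correction, Packet Erasure Channel, Capacity
\end{IEEEkeywords}

\section{Introduction}

Interactive applications such as video calls and cloud gaming produce packets that are useful only for a short time. A retransmission may take longer than that, so losses must be repaired by coding. Streaming codes \cite{MS} are designed for this purpose. On one link with $N$ arbitrary erasures and deadline $T$, their best rate is $(T+1-N)/(T+1)$ \cite{LH,Badr}.

Traffic often passes through a server that can recode it. Fong et al.\ \cite{Fong} modeled this as a three node network with $N_1$ erasures on the first link and $N_2$ on the second, and found the best rate for a relay whose output does not depend on the erasure pattern. Facenda et al.\ \cite{Facenda} obtained a higher rate for $N_2>N_1$ by letting the relay adapt. Their relay gives extra redundancy to each message that reaches it late, so it always stays below the point-to-point capacity of the second link.

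In this paper we determine exactly when this extra redundancy can be avoided: it is when $T\ge 2N_1+N_2$. Above this threshold a relay that gets ahead of schedule before the erasures occur can absorb all of them. Below it, an entropy inequality shows that every code, linear or not, loses rate on the second link. The capacity follows for all parameters, except for short deadlines with $N_2\ge 2N_1$ and for one further family.

\subsection{Related Works}

The closest work is \cite{Facenda}, with its conference versions \cite{ITW,ISIT}. Kaleem et al.\ \cite{Kaleem} reduce its field and packet sizes at some cost in rate. Multi-hop networks are studied in \cite{Dom}, and relaying under burst erasures in \cite{Singhvi,Wang}.

We take the diagonally interleaved source code from \cite{Fong}, and the idea of forwarding symbol estimates from \cite{Facenda}. Our relay uses the greedy rule for up-right matching of Karp, Luby and Marchetti-Spaccamela \cite{KLM}. Tracking entropy along a periodic erasure pattern is standard in streaming converses. Our bound for very short deadlines uses Han's inequality \cite{Han} in the manner of symmetric multilevel diversity coding \cite{YZ}.

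\section{System Model and Main Results}

We use the model of \cite{Facenda}, and write $[i:j]$ for the integers from $i$ to $j$. In slot $t\ge0$ the source obtains a message $\m(t)\in\mathbb F_q^k$, with $\m(t)=\underline 0$ for $t<0$. It sends a packet $\underline x(t)\in\mathbb F_q^{n_1}$ that depends on $\m(0),\dots,\m(t)$. The relay receives this packet or an erasure. In the same slot it sends $\underline y(t)\in\mathbb F_q^{n_2}$, which may depend on everything it has observed. The destination receives $\underline y(t)$ or an erasure, and must output $\m(t)$ by slot $t+T$. The rate is $k/\max\{n_1,n_2\}$.

\begin{definition}\label{def:ach}
A code is $(N_1,N_2,T)$-achievable if all messages are decoded correctly and on time whenever the first link erases at most $N_1$ packets in total and the second link at most $N_2$. The capacity $C$ is the supremum of the rates of such codes. A code is a \emph{sliding-window code} if it also succeeds whenever link $i$ erases at most $N_i$ packets in every $T+1$ consecutive slots.
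\end{definition}

We assume $N_1,N_2\ge1$ and $T\ge N_1+N_2$, and abbreviate
\[
a=N_1,\quad b=N_2,\quad L=T+1,\quad W=L-b,\quad K=W-a .
\]
The cut-set bound is
\begin{equation}\label{eq:cut}
C\le\min\{R_1,R_2\},\qquad R_1=\frac KW,\qquad R_2=\frac WL .
\end{equation}
For the first term, erase $[t+W:t+T]$ on the second link. This shows that the relay can recover $\m(t)$ by slot $t+W-1$, so the source encoder is a point-to-point code with deadline $W-1$ for $a$ erasures. For the second term, erase nothing on the first link. The point-to-point bound of \cite{LH,Badr} applies in both cases.

In this notation, Theorem~1 of \cite{Facenda} achieves, up to a vanishing overhead, the rate
\begin{equation}\label{eq:old}
\min\left\{R_1,\ \frac{W}{L+\Lambda}\right\},\qquad \Lambda=\sum_{j=1}^{a}\frac{j}{W-j}.
\end{equation}

\begin{theorem}\label{thm:main}
We have $C=\min\{R_1,R_2\}$ in each of the following cases:
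\begin{enumerate}
\item[(i)] $T>2N_1+N_2$;
\item[(ii)] $T=2N_1+N_2$ and $N_2\ne 2N_1-1$;
\item[(iii)] $T<2N_1+N_2$ and $N_2<2N_1$.
\end{enumerate}
If $T<2N_1+N_2$, then $C<R_2$. In particular, when $R_2\le R_1$, we have $C=R_2$ if and only if $T\ge 2N_1+N_2$.
\end{theorem}

\begin{remark}\label{rem:sw}
For $(N_1,N_2,T)=(1,2,4)$ the theorem gives $C=3/5$, while \cite[Sec.~IV]{Facenda} derives the upper bound $4/7$. That bound relies on the claim, also made in \cite[Remark~1]{Facenda}, that every achievable code is a sliding-window code. The claim fails for adaptive relays, which can remember an erasure forever, as in Section~\ref{sec:example}. The bound should therefore be read as a bound on sliding-window codes. Our upper bounds hold for both classes, and Theorem~\ref{thm:sw} gives sliding-window codes.
\end{remark}

\section{Proposed Scheme}

We state the achievable rates first. After an example we describe the two encoders, and then choose their parameters.

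\begin{theorem}\label{thm:ach}
Over any field with $q\ge T+1$, there are $(N_1,N_2,T)$-achievable codes with rates arbitrarily close to the following.
\begin{enumerate}
\item[(A)] $\min\{R_1,R_2\}$, if $T>2N_1+N_2$.
\item[(B)] $R_2$, if $T\ge 2N_1+N_2$ and $N_2\ge 2N_1$.
\item[(C)] $\min\{R_1,\,W/(L+\Delta(\lambda))\}$, for all parameters. Here $\lambda$ is any rational number with $0\le\lambda\le\min\{K,a\}$ and $\lambda^2W\le K^2(K+\lambda)$, and
\[
\Delta(\lambda)=\frac aK+\sum_{j=1}^{a-1}\frac{a-\max\{j,\lambda\}}{K+\max\{j,\lambda\}} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Delta(0)=\Lambda$, part (C) contains \eqref{eq:old}. Any $\lambda>1$ gives $\Delta(\lambda)<\Lambda$, and such a $\lambda$ is allowed whenever $a\ge2$ and $W<K^2(K+1)$.
\end{remark}

\begin{theorem}\label{thm:sw}
Let $N_2\ge 2N_1$, $T\ge 4N_1+N_2-1$ and $q\ge T+1$. There are sliding-window codes with rates arbitrarily close to
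\[
\frac{T+1-N_2}{T+1}-\frac{N_1(N_1+1)}{2(T+1)^2},
\]
and this rate is strictly larger than \eqref{eq:old}.
\end{theorem}

Theorem~\ref{thm:sw} is proved in Appendix~\ref{app:sw}.

\subsection{Main Ideas}

\subsubsection{Codewords shared between messages}
In \cite{Facenda}, each codeword on the second link serves one message. A codeword that ends in slot $\alpha+T$ can, however, carry any message $\m(u)$ with $u\ge\alpha$. Our relay fills old codewords with new messages, and so runs about $(W-1)/2$ messages ahead of schedule. Each erasure on the first link uses up about one message of this lead. The inequality $a\le(W-1)/2$ is exactly $T\ge 2N_1+N_2$.

\subsubsection{Relaying as a matching problem}
Placing symbols in codewords is a bipartite matching problem, which a causal greedy rule solves optimally. It then suffices to check Hall's condition.

\subsection{Example}\label{sec:example}

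Let $(N_1,N_2,T)=(1,2,4)$ and $k=3$. The source protects two symbols with a diagonal $[3,2]$ code and the third with a diagonal $[2,1]$ code, so $n_1=5$. In each slot the relay starts one diagonal $[5,3]$ MDS codeword, so $n_2=5$. Three codewords are in their systematic phase at any time.

Suppose that $\underline x(3)$ is erased. The relay learns two estimates of $\m(3)$ in slot $4$ and the last one in slot $5$. Table~\ref{tab:ex} shows its schedule. Every symbol of $\m(u)$ lies in a codeword that starts by slot $u$, and so is decoded by slot $u+4$. The erasure uses up the lead for good: from slot $5$ on, each codeword carries only its own message.

\begin{table}[ht]
\centering
\caption{Index of the message carried in each systematic position when $\underline x(3)$ is erased.}\label{tab:ex}
\begin{tabular}{|l|c|c|c|c|c|c|c|}\hline
Slot $t$&1&2&3&4&5&6&7\\\hline
Codeword started in slot $t-2$&1&2&--&3&3&4&5\\
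Codeword started in slot $t-1$&1&2&--&3&4&5&6\\
Codeword started in slot $t$&1&2&--&4&5&6&7\\\hline
\end{tabular}
\end{table}

\subsection{Source-to-Relay Encoding}

The source divides the $k$ message coordinates into \emph{layers}. A layer has some dimension $\kappa\le K$ and is encoded by diagonal interleaving of a systematic $[\kappa+a,\kappa]$ MDS code. Thus $n_1$ is $k$ plus $a$ times the number of layers.

An \emph{estimate} of a symbol of $\m(u)$ is that symbol plus a linear combination of symbols of earlier messages. If $\underline x(u)$ arrives, the $k$ symbols of $\m(u)$ serve as their own estimates, and we say that they are \emph{released} in slot $u$. The other case is covered by Proposition~1 of \cite{Facenda}, which we prove in Appendix~\ref{app:est} in the following form.

\begin{proposition}\label{prop:est}
Suppose that $\underline x(u)$ is erased and that the first link erases at most $a$ slots of $[u:u+W-1]$. In a layer of dimension $\kappa$, the relay can release an estimate of a new symbol of $\m(u)$ in each of the first $\kappa$ unerased slots after $u$. These slots are at most $u+W-1$. The coefficients of each estimate depend only on the erasure pattern up to its release.
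\end{proposition}

For the rest of this section, ``erased'' refers to the first link unless stated otherwise, and negative slots count as unerased.

\subsection{Relay-to-Destination Encoding}

A \emph{lane} with start $\sigma$ and \emph{anchor} $\alpha\in\{\sigma-1,\sigma\}$ is a codeword of a systematic MDS code with $b$ parity symbols. It places one symbol in each relay packet of $[\sigma:\alpha+T]$. Its systematic \emph{positions} are therefore in slots $[\sigma:\alpha+W-1]$. The number of lanes that start in slot $\sigma$, and their anchors, may depend on the erasures up to slot $\sigma$. Lanes also start in negative slots, where their symbols are zero and are not sent. All codes have length at most $L$, so they exist for $q\ge T+1$.

An estimate of $\m(u)$ is \emph{admissible} for a position if it is released no later than the slot of that position, and the anchor of the lane is at most $u$. The relay visits the positions in time order, with ties broken in a fixed way. It fills each one with an unsent admissible estimate of smallest message index, or with zero if there is none.

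Call $h:\mathbb Z\to[0:W]$ a \emph{profile} if it has finite support and $h_{u+1}\le h_u+1$ for all $u$. A profile that reaches a value must first take every smaller positive value. Given a profile, let $g_u$ and $r_u$ be the numbers of unerased and erased slots in $[u:u+W-h_u-1]$, so that $h_u=W-g_u-r_u$. Put
\[
\nu_u=\begin{cases}k\,\ind\{h_u=W\},&u\text{ unerased},\\[2pt] \sum_{\text{layers}}(\kappa-g_u)^+,&u\text{ erased}.\end{cases}
\]
For $u\ge0$, this is the number of estimates of $\m(u)$ released in slot $u+W-h_u$ or later.

\begin{lemma}\label{lem:hall}
Fix the erasure pattern. If every profile satisfies
\begin{equation}\label{eq:hall}
\sum_{\text{lanes }(\sigma,\alpha)}\min\{h_\alpha,\ \alpha+W-\sigma\}\ \ge\ \sum_u\nu_u ,
\end{equation}
then the relay sends every estimate.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal S$ be a finite set of estimates. Let $\tau(\alpha)$ be the earliest release slot of a member of $\mathcal S$ with message index at least $\alpha$, or $\infty$ if there is none. Then $\tau$ is nondecreasing and $\tau(\alpha)\ge\max\{\alpha,0\}$, so $h_\alpha=(\alpha+W-\tau(\alpha))^+$ is a profile. A position in a lane with anchor $\alpha$ admits some member of $\mathcal S$ exactly when its slot is at least $\tau(\alpha)$. The left side of \eqref{eq:hall} counts these positions. The right side is at least $|\mathcal S|$, because the members of $\mathcal S$ from $\m(u)$ are released in $[\tau(u):u+W-1]$. So Hall's condition holds.

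Fix $u^*$ and consider only the estimates of messages up to $u^*$. The relay treats them as it would if later messages were absent. By Hall's theorem, some matching assigns them to distinct admissible positions. Suppose that this matching agrees with the relay on all positions before a position $\pi$. If the relay puts none of these estimates in $\pi$, then all those admissible for $\pi$ were placed earlier, and the matching also leaves $\pi$ empty.

Otherwise the relay puts an estimate $\mu$ in $\pi$. If the matching assigns $\mu$ to a later position $\pi'$, exchange the contents of $\pi$ and $\pi'$. An estimate moved from $\pi$ to $\pi'$ stays admissible, since it is already released and its message index is at least that of $\mu$. The matching now agrees with the relay on $\pi$ too. Only finitely many positions admit these estimates, so by induction the relay sends them all.
\end{IEEEproof}

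\subsection{Recoverability at the Destination}

Each relay packet has a header with the erasure indicators of the latest $b+1$ slots. The second link never erases $b+1$ consecutive packets, so the destination knows the first-link pattern up to its last received packet. By slot $t+T$ it therefore knows this pattern up to slot $t+W-1$ at least. This determines the layout of the received packets, the placement of the estimates of $\m(t)$, and their coefficients.

If \eqref{eq:hall} holds, all estimates of $\m(t)$ are in lanes with anchor at most $t$. These lanes end by slot $t+T$ and lose at most $b$ symbols each, so they can be decoded. Subtracting the earlier messages, which are known by induction, gives $\m(t)$.

Many copies of the code can share one header, which makes its cost arbitrarily small. We therefore take $n_2$ to be the largest number of lanes that use the same slot.

\subsection{Code Parameters}

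We now prove Theorem~\ref{thm:ach}. Let $u_1<u_2<\cdots$ be the erased slots, of which there are at most $a$, and fix a profile $h$. Define
\[
z_i=\min\{K,(h_{u_i}-i+1)^+\},\qquad \mathcal I=\{i:z_i\ge1\},\qquad J=|\mathcal I|,\qquad Z=\max_i z_i ,
\]
with $Z=0$ if there are no erasures. Since $r_{u_i}\le a-i+1$, we have
\begin{equation}\label{eq:z}
(K-g_{u_i})^+\le z_i .
\end{equation}
Also $h_{u_i}\ge z_i+i-1$ for $i\in\mathcal I$, so
\begin{equation}\label{eq:J}
\sum_i h_{u_i}\ge\sum_i z_i+\frac{J(J-1)}2 .
\end{equation}
Suppose $Z=z_i\ge1$. Before slot $u_i$ the profile takes all values in $[1:Z+i-2]$, and these are below $W$. Only $i-1$ slots before $u_i$ are erased, so at least $Z-1$ of these values occur in unerased slots. Hence, in all cases,
\begin{equation}\label{eq:credit}
\Gamma:=\sum_{u\text{ unerased},\ h_u<W}h_u\ \ge\ \frac{Z(Z-1)}2 .
\end{equation}

\subsubsection{Proof of (A)}
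Here $W\ge 2a+2$, and so $W\le2K$. Use $W$ layers of dimension $K$. Start $K$ lanes in each slot $t$. Their anchor is $t-1$ if slot $t-1$ is erased, and $t$ otherwise. Then $k=KW$, $n_1=W^2$ and $n_2\le KL$, which gives the rate $\min\{R_1,R_2\}$.

The left side of \eqref{eq:hall} is $K\sum_t\hat h_t$, where $\hat h_t=\min\{h_{t-1},W-1\}$ if slot $t-1$ is erased, and $\hat h_t=h_t$ otherwise.

First suppose that $h$ takes the value $W$ exactly $M\ge1$ times. Then it also takes the values $1,\dots,W-1$. After an erasure we have $\hat h_t\ge h_t-1$. Therefore
\[
\sum_t\hat h_t\ge MW+\frac{W(W-1)}2-a\ge W(M+a),
\]
where the last step uses $W\ge2a+2$. Since $\sum_u\nu_u\le KW(M+a)$, condition \eqref{eq:hall} holds.

Now suppose that $h<W$ everywhere. Then $\sum_u\nu_u\le W\sum_i z_i$ by \eqref{eq:z}, and
\[
\sum_t\hat h_t=\sum_i h_{u_i}+\sum_{t:\ t-1\text{ unerased}}h_t .
\]
If $Z=z_i\ge1$, the profile takes all values in $[1:Z+i-1]$ by slot $u_i$. At most $i-1$ slots up to $u_i$ directly follow an erasure, so the last sum is at least $Z(Z+1)/2$. For integers $J$ and $Z$,
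\[
\frac{J(J-1)}2+\frac{Z(Z+1)}2-JZ=\frac{(J-Z)(J-Z-1)}2\ge0 .
\]
With \eqref{eq:J} this gives $\sum_t\hat h_t\ge\sum_i z_i+JZ\ge2\sum_i z_i$. As $2K\ge W$, condition \eqref{eq:hall} holds.

\subsubsection{Proof of (B)}
Here $W\le 2K-1$. Use two layers, of dimensions $\lceil W/2\rceil$ and $\lfloor W/2\rfloor$. Start one lane in each slot $t$, with anchor $t$. Then $k=W$ and $n_1=W+2a\le L=n_2$, so the rate is $R_2$.

For an erased slot, \eqref{eq:z} gives $\nu_{u_i}=(W-2g_{u_i})^+\le(2z_i-1)^+$. An unerased slot with $h_u=W$ contributes equally to both sides of \eqref{eq:hall}. By \eqref{eq:J} and \eqref{eq:credit}, the left side exceeds the right by at least
\[
\Gamma+\sum_i h_{u_i}-\sum_{i\in\mathcal I}(2z_i-1)\ge\frac{Z(Z-1)}2+\frac{J(J-1)}2-J(Z-1)=\frac{(J-Z)(J-Z+1)}2\ge0 .
\]

\subsubsection{Proof of (C)}
Put $c_1=1/K$, and $c_i=1/(K+\max\{i-1,\lambda\})$ for $2\le i\le a$. Each $c_i$ is at least $1/W$. Choose $k$ so that $k/W$ and all $kc_i$ are integers, and use $k/K$ layers of dimension $K$. Start $k/W$ lanes in each unerased slot and $kc_i$ lanes in slot $u_i$, all anchored at their start. Then $n_1=k/R_1$ and
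\[
n_2\le\frac{kL}W+k\sum_{i=1}^a\Big(c_i-\frac1W\Big)=\frac{k\,(L+\Delta(\lambda))}W .
\]
By \eqref{eq:z}, condition \eqref{eq:hall} follows from
\begin{equation}\label{eq:C}
\sum_{i\in\mathcal I}\Big(\frac{z_i}K-c_i(z_i+i-1)\Big)\le\frac\Gamma W .
\end{equation}
A term with $i=1$ or $i-1\ge\lambda$ is not positive, because $z_i\le K$. Every other term equals $(z_i\lambda/K-(i-1))/(K+\lambda)$. So the sum is at most $\psi(Z\lambda/K)/(K+\lambda)$, where $\psi(\xi)=\sum_{j\ge1}(\xi-j)^+$.

The function $\psi$ is convex and equals $\xi(\xi-1)/2$ at nonnegative integers. Let $X$ be binomial with parameters $Z$ and $\lambda/K$. Jensen's inequality and the condition on $\lambda$ give
\[
\frac{\psi(Z\lambda/K)}{K+\lambda}\le\frac{\mathbb E\,\psi(X)}{K+\lambda}=\frac{\lambda^2}{K^2(K+\lambda)}\cdot\frac{Z(Z-1)}2\le\frac{Z(Z-1)}{2W}.
\]
Now \eqref{eq:credit} gives \eqref{eq:C}. This completes the proof of Theorem~\ref{thm:ach}.

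\section{Upper Bound}

At the end of the example, the relay permanently holds $(W-1)/2$ messages' worth of unsent symbols. We show that no code can hold more without wasting part of the second link. We also show that a burst of $a$ erasures creates a backlog of $a$ messages. A code of rate near $R_2$ can clear this backlog only slowly, so when $a>(W-1)/2$ it would waste more than it can afford.

Fix an achievable code with $a\le b$, and let the first link erase exactly $[0:a-1]$. Let the messages $M_t$ be independent and uniform, and write $Y_s$ for the relay packet in slot $s$. We measure entropy in units of one message, and put
\[
n=n_2/k,\qquad \Delta=Wn-L,\qquad w=W-1 .
\]
Thus $H(Y_s)\le n$, and the rate is at most $W/(L+\Delta)$. We use two facts.
\begin{enumerate}
\item[(F1)] $Y_s$ is a function of $M_{\le s}$, and it is constant for $s<a$.
\item[(F2)] If $B\subseteq[t:t+T]$ and $|B|\ge W$, then $M_t$ is a function of $(M_{<t},Y_B)$.
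\end{enumerate}
For (F2), let the second link erase $[t:t+T]\setminus B$. The packets before slot $t$ are functions of $M_{<t}$.

A \emph{periodic set} is a union of residue classes modulo $L$. For such a set $P$, for $t\ge0$, and for $s\in P$ with $s\ge T$, define
\[
\phi_P(t)=H(Y_{P\cap[t:t+T]}\mid M_{<t}),\qquad
\ell_P(s)=n-H(Y_s\mid M_{<s-T},Y_{P\cap[s-T:s-1]})\ge0 .
\]
We call $\ell_P(s)$ the \emph{waste} in slot $s$. If $P$ has exactly $W$ classes, then (F1), (F2) and the chain rule give
\begin{equation}\label{eq:step}
\phi_P(t+1)=\phi_P(t)-1+\ind\{t\in P\}\big(n-\ell_P(t+L)\big).
\end{equation}
Summing over $N$ periods and using $\phi_P\ge0$, we obtain
\begin{equation}\label{eq:waste}
\sum_{s\in P\cap[t+L:\,t+(N+1)L-1]}\ell_P(s)\le\phi_P(t)+N\Delta .
\end{equation}
Finally, define the \emph{backlog}
\[
U(t)=H(M_{[t:t+w-1]}\mid M_{<t},Y_{[t:t+w-1]})=w-H(Y_{[t:t+w-1]}\mid M_{<t}).
\]

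\begin{lemma}\label{lem:debt}
Let $t_j=jL-K+1$. Then $U(t_j)\ge a-j\Delta$ for every $j\ge1$.
\end{lemma}
\begin{IEEEproof}
Take $P=[-K:a-1]+L\mathbb Z$, which has $W$ classes. Only $K$ of the packets in $P\cap[0:T]$ can be nonconstant, so $\phi_P(0)\le Kn$. Put $s=t_j-1=jL-K$. The interval $[0:s-1]$ contains $a+(j-1)W$ points of $P$. By \eqref{eq:step},
\[
\phi_P(s)\le Kn+(a+(j-1)W)n-s=K+j\Delta .
\]
Since $P\cap[s:s+T]=[s:s+w]$, facts (F1) and (F2) give $\phi_P(s)=1+w-U(t_j)$. The claim follows because $1+w-K=a$.
\end{IEEEproof}

The next lemma is the main step. It does not use the burst.

\begin{lemma}\label{lem:local}
Let $t\ge1$ and $1\le p\le\min\{w,b\}$. Put $Q=[t-1:t+w+p-1]+L\mathbb Z$. For $1\le i\le\lfloor w/p\rfloor$, put
\[
\gamma_i=t+w-ip,\qquad G_i=[\gamma_i:\gamma_i+p-1],\qquad P_i=Q\setminus(G_i+L\mathbb Z).
\]
Each $P_i$ has $W$ classes, and
\[
U(t)\le\frac w2+2(p-1)+\sum_i\ \sum_{s\in P_i\cap[t+T:\,t+T+w-1]}\ell_{P_i}(s).
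\]
\end{lemma}
\begin{IEEEproof}
The set $Q$ has $W+p\le L$ classes, so $P_i$ has $W$. Relabel time so that $t=0$, and put $A=[0:w-1]$. For $x\in A$, define
\begin{gather*}
U_x=H(M_x\mid M_{<x},Y_A),\qquad \rho_x=\ell_Q(T+x),\qquad
\alpha_x=\Big\lfloor\frac{w-x}p\Big\rfloor,\qquad \beta_x=\Big\lfloor\frac xp\Big\rfloor+1,\\
B_x=Q\cap[x:x+T-1]=[x:w+p-1]\cup[T:T+x-1].
\end{gather*}
Then $U(0)=\sum_xU_x$, $|B_x|=W+p-1$, and $H(Y_{T+x}\mid M_{<x},Y_{B_x})=n-\rho_x$. Note that $\alpha_x$ is the number of indices $i$ with $\gamma_i\ge x$.

\emph{Step 1.} We show that for $u\in A$,
\begin{equation}\label{eq:a}
\sum_{x\le u}U_x\le\sum_{x\le u}\beta_x\rho_x .
\end{equation}
Split the packets in $[w:w+p-1]\cup[T:T+u]$, in time order, into groups $X_0,X_1,\dots$ of $p$ packets each; the last group may be smaller. Then $Y_{T+x}$ lies in $X_{\beta_x}$. Put $\mathcal G=(M_{<0},Y_A)$. For $x\le u$, the $W+p$ packets in $B_x\cup\{T+x\}$ all belong to $Y_A$ or to the groups. By (F2) and induction on $x$, the messages $M_{[0:u]}$ are determined by $\mathcal G$ and all the groups but any one. Hence
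\begin{align*}
\sum_{x\le u}U_x&=H(M_{[0:u]}\mid\mathcal G)=\sum_iI(M_{[0:u]};X_i\mid X_{<i},\mathcal G)\\
&\le\sum_iI(X_{>i};X_i\mid X_{<i},\mathcal G)=\sum_{i<j}I(X_j;X_i\mid X_{<j}\setminus X_i,\mathcal G)\\
&\le\sum_j j\,\big(|X_j|\,n-H(X_j\mid X_{<j},\mathcal G)\big),
\end{align*}
where $|X_j|$ is the number of packets in $X_j$. Expand the last entropy packet by packet. The variables on which $Y_{T+x}$ is conditioned are functions of $(M_{<x},Y_{B_x})$, so its term is at least $n-\rho_x$. This proves \eqref{eq:a}.

\emph{Step 2.} We show that for $u\in A$,
\begin{equation}\label{eq:b}
\sum_{x\ge u}(1-U_x)\ge\sum_{x\ge u}\Big(\alpha_x\rho_x-\sum_{i:\ \gamma_i\ge x}\ell_{P_i}(T+x)\Big).
\end{equation}
By (F1), the left side equals $H(Y_{[u:w-1]}\mid M_{<u})$. The sets $G_i$ with $\gamma_i\ge u$ are disjoint subsets of $[u:w-1]\subseteq B_u$, so this entropy is at least
\[
\sum_{i:\ \gamma_i\ge u}H(Y_{G_i}\mid M_{<u},Y_{B_u\setminus G_i})
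\ \ge\ \sum_{i:\ \gamma_i\ge u}\ \sum_{x=u}^{\gamma_i}I(Y_{G_i};Y_{T+x}\mid\mathcal H_{i,x}),
\]
where $\mathcal H_{i,x}=(M_{<u},Y_{B_u\setminus G_i},Y_{[T+u:T+x-1]})$.

For $x\le\gamma_i$ we have $T+x\in P_i$ and $P_i\cap[x:x+T-1]=B_x\setminus G_i$. Moreover, $\mathcal H_{i,x}$ is a function of $(M_{<x},Y_{B_x\setminus G_i})$. Thus
\[
H(Y_{T+x}\mid\mathcal H_{i,x})\ge n-\ell_{P_i}(T+x).
\]
On the other hand, $(\mathcal H_{i,x},Y_{G_i})$ includes $Y_{B_{x'}}$ for every $x'\in[u:x]$. By (F2) it determines $M_{<x}$, so
\[
H(Y_{T+x}\mid\mathcal H_{i,x},Y_{G_i})\le n-\rho_x .
\]
Each mutual information is therefore at least $\rho_x-\ell_{P_i}(T+x)$, which proves \eqref{eq:b}.

\emph{Step 3.} Sum \eqref{eq:a} over $u\in\{\gamma_1,\gamma_2,\dots\}$, which counts the index $x$ exactly $\alpha_x$ times. Sum \eqref{eq:b} over the multiples $u$ of $p$ in $A$, which counts $x$ exactly $\beta_x$ times. The terms $\alpha_x\beta_x\rho_x$ cancel, and we get
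\[
\sum_x(\alpha_x+\beta_x)U_x\le\sum_x\beta_x+\sum_i\sum_{x\le\gamma_i}\beta_x\,\ell_{P_i}(T+x).
\]
We have $p\alpha_x\ge w-x-p+1$ and $x+1\le p\beta_x\le x+p$. In particular $p\beta_x\le w$ when $x\le\gamma_i$. Let $\Sigma$ be the double sum in the statement of the lemma. Multiplying by $p$ gives
\[
(W+1-p)\,U(0)\le\frac{wW}2+w(p-1)+w\Sigma .
\]
Add the inequality $(p-1)U(0)\le(p-1)w$ and divide by $W$.
\end{IEEEproof}

\begin{theorem}\label{thm:ub}
Let $N_1\le N_2$ and $D=2N_1+N_2-T\ge1$. Then
\[
C\le\frac W{L+\Delta^-},\qquad \Delta^-=\max\left\{\frac{D^3}{600\,W^2},\ \Lambda-W+1\right\}.
\]
\end{theorem}
\begin{IEEEproof}
We bound $\Delta$ from below in two ways. Note that $D=2a-w\le a\le w$.

Take $p=\lceil D/8\rceil$. Then $p\le\min\{w,b\}$ and $2(p-1)\le D/4$. Apply Lemma~\ref{lem:local} at $t_1,\dots,t_N$. These slots are congruent modulo $L$, so the sets $P_i$ are the same each time, and there are at most $8W/D$ of them. Given the earlier messages, the packets in $P_i\cap[t_1-1:t_1-1+T]$ depend on only $W+p$ messages. Hence $\phi_{P_i}(t_1-1)\le2W$. By \eqref{eq:waste}, the waste of each $P_i$ over all $N$ applications is at most $2W+N\Delta$. Together with Lemma~\ref{lem:debt}, this gives
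\[
Na-\frac{N(N+1)}2\Delta\le N\Big(\frac w2+\frac D4\Big)+\frac{8W}D\,(2W+N\Delta).
\]
Since $a-w/2=D/2$, this rearranges to
\[
\frac D4-\frac{16W^2}{ND}\le\Delta\Big(\frac{N+1}2+\frac{8W}D\Big).
\]
Choose $N=\lceil128W^2/D^2\rceil$. The left side is at least $D/8$, and the factor multiplying $\Delta$ is at most $73W^2/D^2$. Thus $\Delta\ge D^3/(584W^2)$.

For the second bound, consider the $W$ slots $[b:T]$. Let $f_i(j)$ be the average of $H(Y_B\mid M_{<j})/i$ over their $i$-element subsets $B$. Han's inequality \cite{Han} states that $f_i(j)\ge f_{i+1}(j)$. For $j<a$ the packets in $[j:a-1]$ are constant, so by (F2) any $K+j$ packets of $[b:T]$ determine $M_j$ given $M_{<j}$. Therefore
\[
f_{K+j}(j)=\frac1{K+j}+f_{K+j}(j+1)\ge\frac1{K+j}+f_{K+j+1}(j+1).
\]
Also $f_K(0)\le n$. Given $M_{<a}$, the packets $Y_{[b:T]}$ determine $M_{[a:b]}$, so $Wf_W(a)\ge b-a+1$. Combining these bounds,
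\[
Wn\ge\sum_{j=0}^{a-1}\frac W{K+j}+b-a+1=\Lambda+b+1,
\]
which says that $\Delta\ge\Lambda-W+1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Case (i) is Theorem~\ref{thm:ach}(A), and case (ii) with $b\ge2a$ is Theorem~\ref{thm:ach}(B). In the remaining cases we use part (C), which reaches $R_1$ as soon as
\begin{equation}\label{eq:slack}
\Delta(\lambda)\le\frac{W^2}K-L=a+\frac{a^2}K-b .
\end{equation}

In case (ii) with $b\le2a-2$ we have $K=a+1$. The choice $\lambda=a$ is allowed and gives $\Delta(\lambda)=a/K<1$. The right side of \eqref{eq:slack} exceeds $2a-1-b\ge1$.

In case (iii) we have $K\le a$, and we take $\lambda=K^2/a\le K$. This is allowed because $\lambda^2W=(K/a)K^2(K+\lambda)$. Since $(a-\lambda)/(K+\lambda)=(a-K)/K$, we get
\[
\Delta(\lambda)\le\frac aK+(a-1)\frac{a-K}K=\frac{a^2}K-a+1 .
\]
So \eqref{eq:slack} holds for $b\le2a-1$. In all three cases, \eqref{eq:cut} gives the matching upper bound.

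Finally, $R_2\le R_1$ is equivalent to $aW\le bK$, which forces $b>a$. If $T<2a+b$, then $C<R_2$ by Theorem~\ref{thm:ub} when $a\le b$, and by $C\le R_1<R_2$ otherwise. If $R_2\le R_1$ and $T=2a+b$, then $b\ge a(2a+1)/(a+1)>2a-1$, so case (ii) applies.
\end{IEEEproof}

\section{Results}

Table~\ref{tab:num} compares the bounds. The first four rows are capacities given by Theorem~\ref{thm:main}. In the fifth row we use Theorem~\ref{thm:ach}(C) with $\lambda=7$. In the last row only the upper bound improves.

\begin{table}[ht]
\centering
\caption{Achievable rates and upper bounds.}\label{tab:num}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$(N_1,N_2,T)$&Non-adaptive \cite{Fong}&Rate \eqref{eq:old}&Theorem~\ref{thm:ach}&Best upper bound here&Cut-set bound\\\hline
$(1,2,4)$&0.500&0.545&0.600&0.600&0.600\\
$(3,6,12)$&0.400&0.489&0.538&0.538&0.538\\
$(10,20,40)$&0.355&0.466&0.512&0.512&0.512\\
$(10,19,38)$&0.345&0.461&0.500&0.500&0.500\\
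$(10,30,47)$&0.211&0.338&0.354&$<0.375$&0.375\\
$(10,200,210)$&0.0050&0.0472&0.0472&0.0493&0.0521\\\hline
\end{tabular}
\end{table}

As $T\to\infty$, Theorem~\ref{thm:main} determines the capacity for a fraction $11/12$ of the feasible pairs $(N_1,N_2)$. Indeed, apart from one family, the pairs not covered lie in the triangle with corners $(0,T)$, $(T/4,T/2)$ and $(T/3,2T/3)$. The threshold is also sharp asymptotically. If the parameters grow in proportion and $D\ge\epsilon T$, then $\Delta^-$ grows linearly in $T$, so $C$ stays bounded away from $R_2$.

\section{Conclusion}

An adaptive relay can hide the erasures of the first link from the second link exactly when $T\ge 2N_1+N_2$. In that range, codes built from short MDS codes and a greedy schedule reach the cut-set bound, except possibly when $(N_2,T)=(2N_1-1,4N_1-1)$.

We have not found the capacity for all parameters. Besides that family, the open cases have $N_2\ge2N_1$ and $T<2N_1+N_2$, where Theorems~\ref{thm:ach}(C) and~\ref{thm:ub} leave a gap in general. The capacity of sliding-window codes is also not determined here.

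\appendices
\section{Proof of Proposition~\ref{prop:est}}\label{app:est}

Number the coordinates of the layer $0,\dots,\kappa-1$, and let $1\le j\le\kappa$. The diagonal codeword through $m_{\kappa-j}(u)$ has $\kappa-j$ earlier symbols, all from messages before $\m(u)$. It has $j-1+a$ later symbols, in slots $[u+1:u+j-1+a]\subseteq[u+1:u+W-1]$. At most $a-1$ of these are erased. So the relay has $j$ of them by the $j$-th unerased slot after $u$.

By the MDS property, $m_{\kappa-j}(u)$ is a linear combination of these $j$ symbols and the $\kappa-j$ earlier ones. The part of the combination that involves the $j$ received symbols is the required estimate.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:sw}}\label{app:sw}

Here $W\ge4a$ and $L\ge6a$. Put
\[
S=\frac{a(a+1)}2,\qquad \eta=\frac SL\le a,\qquad \beta=1-\frac\eta W,\qquad \theta=\frac{2a+1}{3W}\le\frac14 .
\]
Then $1-\beta\le\theta/4$, and in particular $2\beta-1\ge1/2$.

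Use $WL-S$ copies of the two layers in (B). Start $WL$ lanes in each slot, anchored at their start. As $b\ge2a$, we have $n_1\le n_2$, and the rate is $\beta W/L=W/L-S/L^2$. Since $j/(W-j)\ge j/W+j^2/W^2$, we have $\Lambda\ge(1+\theta)S/W$. Hence $\beta\Lambda>S/W=(1-\beta)L$, which is equivalent to $\beta W/L>W/(L+\Lambda)$.

Proposition~\ref{prop:est}, Lemma~\ref{lem:hall} and the decoder all apply under sliding-window erasures. It remains to check \eqref{eq:hall}, which reads $\sum_uv_u\ge0$ with
\[
v_u=\begin{cases}h_u-\beta W\,\ind\{h_u=W\},&u\text{ unerased},\\ h_u-\beta(W-2g_u)^+,&u\text{ erased}.\end{cases}
\]

Give weight $1$ to erased slots and $-1/2$ to unerased slots. For an erased $u$, let $\omega_u$ be the largest weight of an interval $[u:t]$, and let $t(u)$ be the largest $t$ attaining it. Put $\omega_u=0$ for unerased $u$. Any $L$ consecutive slots have negative weight, so $[u:t(u)]$ has at most $L$ slots and at most $a$ erasures. If $u'$ is an erasure in this interval, then $t(u')=t(u)$.

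We claim that $\sum_{u\in I}\omega_u\le S$ for every interval $I$ of $L$ slots. Suppose that $m$ erasures $u\in I$ have $t(u)>\max I$. They share one value of $t(u)$, so their $\omega$-values are at most $a,a-1,\dots,a-m+1$. For any other erasure $u\in I$, the interval $[u:t(u)]$ lies in $I$ and contains none of those $m$. There are at most $a-m$ such erasures, so their values are at most $a-m,\dots,1$. This proves the claim.

If $u$ is erased and $2g_u\le W$, then $v_u=\eta-r_u+(2\beta-1)g_u\ge\eta-\omega_u$. In every other case $v_u$ equals $h_u$ or $\eta$. Thus
\begin{equation}\label{eq:v1}
v_u\ge\min\{h_u,\eta\}-\omega_u .
\end{equation}
Moreover, $r_u\le a$ gives $W-2g_u\le2h_u+2a-W\le2h_u-2a$, so
\begin{equation}\label{eq:v2}
v_u\ge\min\{h_u,\,2a-h_u\}\ge0\qquad\text{if }h_u\le2a .
\end{equation}

Suppose that $\sum_uv_u<0$, and let $t$ be the first slot at which the partial sum is negative. Then the sum of $v_u$ over any interval ending at $t$ is negative. In particular $v_t<0$, so $h_t>2a$ by \eqref{eq:v2}. Let $I=[t-T:t]$. If $h_u\ge a$ throughout $I$, then \eqref{eq:v1} gives $\sum_{u\in I}v_u\ge L\eta-S=0$, a contradiction.

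Otherwise, let $t'$ be the last slot of $I$ with $h_{t'}<a$. The profile takes each of the values $a,\dots,2a$ in $[t'+1:t]$. Choose one slot for each value. By \eqref{eq:v2}, these slots contribute at least $\sum_{j=a}^{2a}(2a-j)=S$. By \eqref{eq:v1}, the other slots of $[t'+1:t]$ contribute at least $-S$. This is again a contradiction.\hfill$\blacksquare$

\end{document}
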